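\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Points of bounded Mahler measure on Drinfeld modules]
{Drinfeld torsion towers and the density problem for points of bounded Mahler measure}
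\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is not known whether the Salem numbers are dense in $(1,\infty)$. We solve
the corresponding problem, in a stronger form, for every Drinfeld module of
generic characteristic over a global function field. Away from the filled Julia
set, the algebraic points of bounded canonical Mahler measure and unrestricted
degree have a closure of Hausdorff dimension zero.\\
We also show that the least logarithmic Mahler measure needed to approximate a
typical point to within $\varepsilon$ has exact order $\log\log(1/\varepsilon)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The torsion points of a Drinfeld module are its points of canonical height zero.
They are well understood: Maurischat and Perkins \cite{MP}, for instance, express
the prime power torsion and its Galois action through Taylor coefficients of
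Anderson generating functions. This article is about the next class of points,
those for which the product of degree and height is bounded. We use a prime power
torsion tower to show that these points are extremely sparse, even when all
degrees are taken together.

Let $A=\Fq[\theta]$, let $F$ be a finite extension of $K=\Fq(\theta)$, and let
$\phi$ be a Drinfeld $A$-module of generic characteristic and rank $r\ge1$
over $F$. Let $\hat h$ be its canonical height \cite{Denis}, formed from the Weil
height with $h(\theta)=\log q$. The (logarithmic) \emph{Mahler measure} of an
algebraic point $\alpha$ is
\[ \mm(\alpha)=[F(\alpha):F]\,\hat h(\alpha). \]
Fix any place $w$ of $F$. We write $\CC_w$ for the completed algebraic closure of
$F_w$ and $g_w\colon\CC_w\to\RR_{\ge0}$ for the local canonical height. The filled
Julia set $J_w=\{g_w=0\}$ consists of the points with bounded orbit. For $H>0$ put
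\[ Z(H)=\{\alpha\in\CC_w \mid \alpha\text{ algebraic over }F,\ \mm(\alpha)\le H\}. \]

The classical counterpart of $Z(H)$ is the set of algebraic numbers of bounded
Mahler measure, and its closure is poorly understood. Salem proved that the Pisot
numbers form a closed set \cite{Salem44} and that each of them is a limit of Salem
numbers \cite{Salem45}. Boyd \cite{Boyd} conjectured that the Pisot and Salem
numbers together form a closed set. Yet it has not even been excluded that the
Salem numbers are dense in $(1,\infty)$; see the survey \cite{Smyth}. Since powers
of Salem numbers are Salem numbers, excluding this would already prove Lehmer's
conjecture for them.

For Drinfeld modules we prove the following (see Section~\ref{sec:cover}).

\begin{thmA}
For every $H>0$, the closure of $Z(H)$ meets $\CC_w\setminus J_w$ in a set of
Hausdorff dimension zero.

More precisely, for every $\gamma>0$ there is a constant $C$ such that, for all
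small $\varepsilon>0$, the set $\{\alpha\in Z(H)\mid g_w(\alpha)\ge\gamma\}$ is
covered by at most
\[ \varepsilon^{-C/\log\log(1/\varepsilon)} \]
discs of radius $\varepsilon$.
\end{thmA}

Nothing is assumed about $q$, the endomorphisms or the reduction of $\phi$, or the
number of conjugates of $\alpha$ outside the Julia sets. The analogues of the Pisot
and Salem numbers are a special case: they are nowhere dense in the complement of
$J_w$ in any finite extension of $F_w$ (Corollary~\ref{cor:salem}). The theorem is
not a formal consequence of working over a function field, as it fails for the
ordinary Weil height on $\overline K$ (Remark~\ref{rem:examples}).

By Theorem A, the Mahler measure must grow along algebraic approximations to a
typical point. Our second result gives the rate. For $\beta\in\CC_w$ let
\[ \mm(\beta,\varepsilon)=\inf\{\mm(\alpha)\mid \alpha\in\CC_w
   \text{ algebraic over }F,\ |\alpha-\beta|_w\le\varepsilon\}. \]

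\begin{thmB}
Let $E\subset\CC_w$ be a finite extension of $F_w$. For Haar-almost all
$\beta\in E\setminus J_w$,
\[ 0<\liminf_{\varepsilon\to0}\frac{\mm(\beta,\varepsilon)}{\log\log(1/\varepsilon)}
 \le\limsup_{\varepsilon\to0}\frac{\mm(\beta,\varepsilon)}{\log\log(1/\varepsilon)}
 \le\frac1{2r}. \]
The last inequality holds for every $\beta\in E\setminus J_w$. Its constant is
optimal: for each $\kappa<1/(2r)$, the lower limit is at least $\kappa$ for almost
all $\beta\in E$ of sufficiently large absolute value.
\end{thmB}

Both theorems rest on a count of Taylor coefficients at infinity. For a monic
$f\in F[X]$ let $\mm(f)$ be the sum of the canonical heights of its roots, and write
\[ f^*=X^{-\deg f}f=1+b_1X^{-1}+b_2X^{-2}+\cdots. \]
We call $(b_1,\dots,b_N)$ the \emph{$N$-segment} of $f$.

\begin{thmC}
Let $0<\kappa<1/(2r)$. There is a constant $C$ such that, for all large $N$, the
monic polynomials $f\in F[X]$ of arbitrary degree with $\mm(f)\le\kappa\log N$
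have at most $\exp(CN/\log N)$ different $N$-segments.
\end{thmC}

Earlier work on small points of Drinfeld modules mostly concerns Denis's analogue
of Lehmer's conjecture. It gives lower bounds for $\mm(\alpha)$ that decay with
the degree \cite{Denis,Demangos,BG}. Over $\mathbb Q$, Dubickas and Konyagin
\cite{DK} bounded the number of polynomials of given degree and bounded Mahler
measure, by a quantity exponential in the degree. Bounds that depend on the degree
do not control the closure of $Z(H)$, and the point of Theorem C is that the degree
does not occur in it. We do not prove Denis's conjecture or the analogue of Boyd's
conjecture; see Section~\ref{sec:questions}.

Studying such sets through power series with integral coefficients is an idea of
Pisot and Salem. Their method needs the series to be bounded in a suitable sense,
and $f^*$ is not, because $f$ may have arbitrarily many roots in the Julia set. We
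get around this in two steps. First, in characteristic $p$ the number of roots near
a torsion point matters only modulo a power of $p$. This lets us sort all $f$ into
$\exp(O(N/\log N))$ types, within each of which the series $f^*$ can be replaced by
functions with a common bound. Second, two such functions can first differ only at
very few indices. A Vandermonde determinant over the torsion points bounds the first
differing coefficient on average over the index, with a saving of about
$N^{1/(2r)}$. A martingale argument along a chain of subgroups, in the manner of
Maurey (see \cite[\S7]{MS}), turns this into a bound for almost every index.

Section~\ref{sec:gen} fixes notation and describes the discs around the torsion
points. Section~\ref{sec:lead} contains the estimate for leading coefficients.
Theorems C, A and B are proved in Sections~\ref{sec:segments}, \ref{sec:cover} and
\ref{sec:approx}, in this order. Section~\ref{sec:questions} lists what remains open.

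\section{Generalities}\label{sec:gen}

\subsection{Basic notation}
The following notation is used throughout.

\begin{tabbing}
\hspace*{2.5cm}\=\kill
$p$, $m$ \> the characteristic, and the degree $[F:K]$,\\
$|\cdot|_v$ \> the absolute value at a place $v$ of $F$, extended to $\CC_v$,\\
 \> which is $(\#k_v)^{-1/m}$ on a uniformizer ($k_v$ the residue field),\\
$B(x,\rho)$ \> the closed disc in $\CC_v$ with centre $x$ and radius $\rho$,\\
$|\cdot|_{x,\rho}$ \> the Gauss norm of this disc, an absolute value on $\CC_v(X)$,\\
$S$ \> a finite set of places, containing $w$ and the infinite places, outside\\
 \> which $\phi_\theta$ is integral with unit leading coefficient,\\
$\pfrak$ \> a monic prime of $A$ lying below no place of $S$,\\
$Q$, $\Delta$ \> the degree $q^{r\deg\pfrak}$ and the leading coefficient of $\phi_\pfrak(X)$,\\
$y_n$ \> the additive polynomial $\phi_{\pfrak^n}(X)$, with derivative $\pfrak^n$,\\
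$\Delta_n$, $z_n$ \> the leading coefficient of $y_n$, and $z_n=y_n/\Delta_n$,\\
$T_n$ \> the group $\phi[\pfrak^n]$ of the $Q^n$ roots of $y_n$,\\
$c_v$ \> the number $\log|\Delta|_v/(Q-1)$, so that $\log|\Delta_n|_v=(Q^n-1)c_v$.
\end{tabbing}
We have $c_v=0$ for $v\notin S$. By the product formula and the choice of $\pfrak$,
\begin{equation}\label{eq:sums}
 \sum_{v\in S}c_v=0,\qquad \sum_{v\in S}\log|\pfrak|_v=\frac{\log Q}{r}.
\end{equation}
Roots are always counted with multiplicity. The symbol $O(X^{-j})$ refers to
expansions at $X=\infty$. A rational function is \emph{monic of degree $e\in\ZZ$} if
it equals $X^e+O(X^{e-1})$.

\subsection{Local heights}
We recall the basic properties of local heights from \cite{Denis,Poonen}. One has
\[ g_v(x)=\lim_{n\to\infty}Q^{-n}\log^+|y_n(x)|_v\qquad(x\in\CC_v). \]
This function satisfies $g_v(y_n(x))=Q^ng_v(x)$ and
$g_v(x\pm x')\le\max(g_v(x),g_v(x'))$. It is continuous, and locally constant where
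it is positive. For $v\notin S$ it equals $\log^+|x|_v$. For monic $f\in F[X]$,
\[ \mm(f)=\sum_v\mm_v(f),\qquad\text{where}\quad
   \mm_v(f)=\sum_{\alpha\in\CC_v,\ f(\alpha)=0}g_v(\alpha). \]
If $f$ is the minimal polynomial of $\alpha$, then $\mm(f)=\mm(\alpha)$. For
$v\notin S$, the largest absolute value of a coefficient of $f$ is $e^{\mm_v(f)}$.

For each $v\in S$ fix $R_v\in|\CC_v^\times|$ with $R_v>1$, so large that
$|\phi_\pfrak(x)|=|\Delta||x|^Q>|x|$ whenever $|x|\ge R_v$. Put
\[ \gamma_v=\log R_v+c_v>0,\qquad \Gamma=\sum_{v\in S}\gamma_v. \]
Then $g_v(x)=\log|x|+c_v$ for $|x|\ge R_v$. The maximum principle for the $y_n$ gives
$g_v(x)\le\gamma_v$ for $|x|\le R_v$. Hence
\begin{equation}\label{eq:green}
 \max(Q^ng_v(x),\gamma_v)=\log\max(|y_n(x)|,R_v)+c_v .
\end{equation}

\subsection{Discs around torsion points}
For the rest of this section we fix $v\in S$, and we often drop it from the notation.
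Define $\rho_n>0$ by $|y_n|_{0,\rho_n}=R_v$, and put
\[ \cK_n=\{x\in\CC_v\mid |y_n(x)|\le R_v\},\qquad G(\rho)=\sup_{|x|\le\rho}g_v(x). \]
Let $\cB_n$ be the set of discs $B(\lambda,\rho_n)$ with $\lambda\in T_n$. Thus
$\#\cB_n\le Q^n$.

\begin{lem}\label{lem:discs}\
\begin{enumerate}
\item $\cK_n=\{g_v\le\gamma_vQ^{-n}\}$ is the union of the discs in $\cB_n$, and
 $G(\rho_n)=\gamma_vQ^{-n}$.
\item For $\mu\in T_n$ and $\rho\ge\rho_n$,
 \[ Q^{-n}\sum_{\lambda\in T_n}\log\max(|\lambda-\mu|,\rho)=G(\rho)-c_v. \]
 In particular, $G$ is continuous, strictly increasing and unbounded on
 $[\rho_n,\infty)$. For $x\notin\cK_n$ one has $g_v(x)=G(\dist(x,T_n))$.
\item One has $\rho_{n-1}\ge|\pfrak|\rho_n\ge\rho_n$. There is $\rho_*>0$ with
 $|\pfrak|^n\rho_n\ge\rho_*$ for all $n$.
\item If $v$ is finite, then $\#\cB_n\le(Q/q)^n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The additive map $y_n$ sends $B(0,\rho_n)$ onto $B(0,R_v)$. Now use
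\eqref{eq:green}, and the fact that $g_v=\gamma_v$ on $|x|=R_v$.

(2) As $T_n$ is a group, the sum equals $\log|z_n|_{0,\rho}$. Taking the supremum of
\eqref{eq:green} over $B(0,\rho)$ gives the formula. If $\mu\in T_n$ is nearest to
$x\notin\cK_n$, at distance $\delta$, then $|x-\lambda|=\max(|\lambda-\mu|,\delta)$
for all $\lambda\in T_n$. So $|y_n(x)|=|y_n|_{0,\delta}$, and $g_v(x)=G(\delta)$.

(3) The image of $B(0,\rho_n)$ under $\phi_\pfrak$ is a disc about $0$ of radius at
least $|\pfrak|\rho_n$, and it lies in $\cK_{n-1}$. This proves the first claim. Let
$\rho_*$ be the largest $\rho$ with $|\phi_\pfrak|_{0,\rho}=|\pfrak|\rho$. Then
$\rho_*\le R_v$, and $y_n$ maps $B(0,|\pfrak|^{-n}\rho_*)$ into $B(0,\rho_*)$.

(4) Here $|\pfrak|=1$, so $\phi_\pfrak$ maps $B(0,\rho_*)$ onto itself with degree at
least $q$. Hence $B(0,\rho_n)\supseteq B(0,\rho_*)$ contains at least $q^n$ points
of $T_n$.
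\end{proof}

\subsection{Rational functions with poles near the torsion}
Fix $n\ge1$. Let $\cH_n$ be the ring of all $h\in\CC_v(X)$ whose finite poles lie in
$\cK_n$. For $\lambda\in T_n$ we abbreviate $|h|_\lambda=|h|_{\lambda,\rho_n}$.

\begin{defn}
A rational function is \emph{neutral} if it is a product of factors
$(X-\alpha)/(X-\alpha')$, where in each factor $\alpha$ and $\alpha'$ lie in the same
disc of $\cB_n$.
\end{defn}

The neutral functions form a group of units of $\cH_n$. Each of them satisfies
$u=1+O(X^{-1})$ and $|u|_\lambda=1$ for all $\lambda\in T_n$.

For $\mu\in T_n$ and $\rho\ge\rho_n$, define a non-negative function on $T_n$ by
\[ \pi_{\mu,\rho}(\lambda)=
   \log\frac{\max(|\lambda-\mu|,\rho)}{\max(|\lambda-\mu|,\rho_n)}. \]
We denote the mean of a function on a finite set by a bar. The ultrametric inequality
and Lemma~\ref{lem:discs}(2) give
\begin{equation}\label{eq:pot}
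 \log\Bigl|\frac{X-\alpha}{X-\mu}\Bigr|_\lambda\le\pi_{\mu,\rho}(\lambda)
 \quad\text{if }|\alpha-\mu|\le\rho,\qquad\text{and}\qquad
 \overline{\pi_{\mu,\rho}}\le G(\rho).
\end{equation}

\begin{lem}[Maximum principle]\label{lem:max}
If $h\in\cH_n$ vanishes at $\infty$ and $x\notin\cK_n$, then
$|h(x)|\le\max_{\lambda\in T_n}|h|_\lambda$.
\end{lem}

\begin{proof}
Write $h=\sum_{B\in\cB_n}h_B$, where $h_B$ is the sum of the principal parts at the
poles in $B$. Fix $B=B(\lambda,\rho_n)$ with $h_B\ne0$, and choose an affine
coordinate in which $B$ is the unit disc. Then $h_B=P_1/P_2$, where $P_2$ is monic
with all roots in $B$ and $\deg P_1<\deg P_2$. This shows $|h_B(x)|\le|h_B|_\lambda$.
It also shows that $h_B$, scaled to norm one, reduces to a non-zero function vanishing
at $\infty$. A function of norm one without poles in $B$ reduces to a polynomial. So
$h_B$ and $h-h_B$ cannot cancel, and $|h_B|_\lambda\le|h|_\lambda$.
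\end{proof}

\section{The leading coefficient of a bounded function}\label{sec:lead}

The estimate of this section holds for an arbitrary weight $\chi$, and only the mean
of $\chi$ enters the bounds. This is what will allow us to work with the Mahler measure.

\begin{prop}\label{prop:lead}
Let $v\in S$, $n\ge1$ and $D=Q^n$, and let $\chi\colon T_n\to\RR$ be any function.
There is a function $\xi\colon\ZZ/D\ZZ\to\RR$ with the following properties.
\begin{enumerate}
\item If $h=bX^e+O(X^{e-1})\in\cH_n$ with $b\neq0$, and
 $\log|h|_\lambda\le\chi(\lambda)$ for all $\lambda\in T_n$, then
 \[ \log|b|_v\le\overline\chi-\frac n2\log|\pfrak|_v+\frac{\gamma_v}2
   -e\Bigl(\frac{\gamma_v}D-c_v\Bigr)+\xi(e). \]
\item One has $|\xi|\le nQ\gamma_v$. For $s>0$, the proportion of classes $e$ with
 $\xi(e)\ge s$ is at most $\exp\bigl(-s^2/(2nQ^2\gamma_v^2)\bigr)$.
\end{enumerate}
\end{prop}

\begin{proof}
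Put $\|h\|=\max_\lambda(\log|h|_\lambda-\chi(\lambda))$, and for $e\in\ZZ$ let
\[ W(e)=\inf\{\|h\| \mid h\in\cH_n\text{ monic of degree }e\}
       -e\Bigl(\frac{\gamma_v}D-c_v\Bigr)<\infty. \]

\emph{Step 1: Shifts.} The polynomial $z_n$ is monic of degree $D$ and is a unit of
$\cH_n$. It satisfies $\log|z_n|_\lambda=\gamma_v-Dc_v$ for every $\lambda$. Hence $W$
has period $D$. For $0\le i<n$ we have $\cK_n\subseteq\cK_i$, and so
$\log|z_i|_\lambda\le\gamma_v-Q^ic_v$. Multiplication by $z_i$ therefore gives
\begin{equation}\label{eq:shift}
 W(e+Q^i)\le W(e)+\gamma_v\qquad(0\le i<n).
\end{equation}

\emph{Step 2: The mean.} Choose $h_e\in\cH_n$ monic of degree $e$ for $0\le e<D$. If
$x\in\cK_n$, then $X-x$ divides $z_n-z_n(x)$, and $|z_n(x)|\le|z_n|_0$. So we can write
\[ h_e=\sum_{j=0}^{D-1}u_{ej}(z_n)X^j \]
with rational functions $u_{ej}$ whose finite poles have absolute value at most
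$|z_n|_0$. The degrees of the non-zero summands are distinct modulo $D$. It follows
that all $u_{ej}$ are regular at $\infty$, with $u_{ee}(\infty)=1$ and
$u_{ej}(\infty)=0$ for $j>e$. Thus $u=\det(u_{ej})$ is a product of factors
$(Z-\alpha)/(Z-\alpha')$ with $|\alpha'|\le|z_n|_0$. Since $z_n$ has no constant term,
$|z_n-\alpha|_0=\max(|z_n|_0,|\alpha|)$. We conclude that $|u(z_n)|_0\ge1$.

As $z_n(X+\lambda)=z_n(X)$ for $\lambda\in T_n$, we have
\[ \det\bigl(h_e(X+\lambda)\bigr)_{e,\lambda}=u(z_n)\cdot V, \]
where $V$ is the Vandermonde determinant of $T_n$. Here
$|V|^2=\prod_\lambda|z_n'(\lambda)|=|\pfrak^n/\Delta_n|^D$. Apply $|\cdot|_0$ and expand
the left side, using $|h(X+\lambda)|_0=|h|_\lambda$. This gives
\[ \frac n2\log|\pfrak|_v-\frac{D-1}2c_v\le\frac1D\sum_{e=0}^{D-1}\|h_e\|+\overline\chi. \]
Taking infima, we see that $W$ is finite everywhere, and that its mean over $\ZZ/D\ZZ$
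satisfies
\[ \overline W\ge\frac n2\log|\pfrak|_v-\overline\chi-\frac{\gamma_v}2. \]
Put $\xi=\overline W-W$. For $h$ as in (1) we have $\|h/b\|\le-\log|b|_v$, and (1) follows.

\emph{Step 3: Concentration.} Let $W_i(e)$ be the mean of $W$ over the coset
$e+Q^i\ZZ/D\ZZ$. For $e$ uniformly distributed, $W_0=\overline W,W_1,\dots,W_n=W$ is a
martingale. The function $W_{i+1}$ has period $Q^{i+1}$, and it inherits
\eqref{eq:shift} for the shift $Q^i$. Going around the cycle, we find that any two of
the $Q$ values $W_{i+1}(e+jQ^i)$ differ by at most $Q\gamma_v$. Their mean is $W_i(e)$.
Hence $|W_{i+1}-W_i|\le Q\gamma_v$.

Azuma's inequality \cite{Azuma} says that a martingale with $n$ increments, each bounded
by $L$, ends at least $s$ below its starting value with probability at most
$\exp(-s^2/(2nL^2))$. This proves (2).
\end{proof}

\section{Counting segments}\label{sec:segments}

\subsection{Factorization along the torsion tower}
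Fix $v\in S$ and integers $n,k\ge1$. For $0\le l\le n$ and $B\in\cB_l$, choose a centre
$\lambda_B\in B\cap T_l$. For $l=0$ the centre is $0$. If $l\ge1$, let
$B^+\in\cB_{l-1}$ be the disc containing $B$, and put
\[ \psi_B=\frac{X-\lambda_B}{X-\lambda_{B^+}},\qquad
   \pi_B=\pi_{\lambda_B,\rho_{l-1}}+\pi_{\lambda_{B^+},\rho_{l-1}}. \]
By \eqref{eq:pot},
\begin{equation}\label{eq:psi}
 \log|\psi_B^{\pm1}|_\lambda\le\pi_B(\lambda),\qquad\overline{\pi_B}\le2\gamma_vQ^{1-l}.
\end{equation}

We also need discs of intermediate radii. For an integer $j\le kn$, let
$\varrho_j\ge\rho_n$ be the radius with $G(\varrho_j)=\gamma_vQ^{-j/k}$. A \emph{cell} of
index $j$ is a disc $U=B(\mu,\varrho_j)$ with $\mu\in T_n$. Its \emph{level} is
$l(U)=\max(0,\lceil j/k\rceil)$. There is one cell for each index $j\le0$. There are at
most $kQ^l$ cells of level $l\ge1$, because they have radius at least $\rho_l$ and
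$T_n\subset\cK_l$. In each cell $U$ choose a disc $B_U\in\cB_n$, and put
$\pi_U=\pi_{\lambda_{B_U},\varrho_j}$. Then
\begin{equation}\label{eq:cell}
 \overline{\pi_U}\le\gamma_vQ^{-j/k},\qquad\text{so that}\quad
 \overline{\pi_U}\le\gamma_vQ^{1-l(U)}\ \text{ if }l(U)\ge1.
\end{equation}

Let $\alpha\notin\cK_n$, and let $j$ be maximal with $g_v(\alpha)\le\gamma_vQ^{-j/k}$. By
Lemma~\ref{lem:discs}(2), the disc $U(\alpha)=B(\alpha,\varrho_j)$ is a cell of index $j$.
The maximality of $j$ gives
\begin{equation}\label{eq:round}
 \overline{\pi_{U(\alpha)}}\le Q^{1/k}g_v(\alpha),\qquad
 g_v(\alpha)>\gamma_vQ^{-l(U(\alpha))-1}.
\end{equation}
Put $B(\alpha)=B_{U(\alpha)}$. For $\alpha\in\cK_n$, let $B(\alpha)$ be the disc of
$\cB_n$ containing $\alpha$.

Now let $f$ be monic. Let $\nu_f(B)$ be the number of its roots with
$B(\alpha)\subseteq B$, and let $a_f(U)$ be the number of its roots outside $\cK_n$ with
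$U(\alpha)=U$. Each quotient $(X-\lambda_{B(\alpha)})/X$ is a telescoping product of
functions $\psi_B$. Hence
\begin{equation}\label{eq:factor}
 f^*=u_f\cdot\Theta_f\cdot\prod_{l=1}^n\prod_{B\in\cB_l}\psi_B^{\nu_f(B)},\qquad
 \Theta_f=\prod_{\substack{f(\alpha)=0\\ \alpha\notin\cK_n}}
          \frac{X-\alpha}{X-\lambda_{B(\alpha)}},
\end{equation}
with $u_f$ neutral. We have $\Theta_f\in\cH_n$, and by \eqref{eq:pot},
\begin{equation}\label{eq:theta}
 \log|\Theta_f|_\lambda\le\sum_Ua_f(U)\pi_U(\lambda).
\end{equation}

\subsection{Reduction of the exponents}
The factor $\Theta_f$ is controlled by $\mm_v(f)$, whereas the exponents $\nu_f(B)$ are
unbounded. The next lemma, which uses the characteristic, lets us reduce them.

\begin{lem}\label{lem:frob}
Let $N\ge Q^n$, $1\le l\le n$ and $B\in\cB_l$, and let $s$ be a power of $p$. Assume that
$s>N$, or else that $v$ is infinite, $l\ge2$ and
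\[ s\log|\pfrak|_v\ge2\gamma_vNQ^{2-l}. \]
Then $\psi_B^s=u+O(X^{-N-1})$ for some neutral function $u$.
\end{lem}

\begin{proof}
Write $\mu=\lambda_{B^+}$. We have $\psi_B^s-1=(\mu-\lambda_B)^s/(X-\mu)^s$, so $u=1$ will
do if $s>N$.

In the other case put $c=\lceil N/Q^n\rceil$, so that $N\le cQ^n\le2N$. The function
$\Psi=(\psi_B^s-1)y_n^c$ is a Laurent polynomial in $X-\mu$. Write $\Psi=P+P^-$, with
polynomial part $P$ and principal part $P^-$. By Lemma~\ref{lem:discs} we have
$|\mu-\lambda_B|\le\rho_{l-1}\le\rho_{l-2}/|\pfrak|$ and
$\log|y_n|_{\mu,\rho_{l-2}}=\gamma_vQ^{n-l+2}-c_v$. Therefore
\[ \log|\Psi|_{\mu,\rho_{l-2}}\le-s\log|\pfrak|+2\gamma_vNQ^{2-l}-cc_v
   \le-cc_v<c\log R_v. \]
Consequently $|P|<R_v^c$ on $B(\mu,\rho_{l-2})$, and $|P^-|<R_v^c$ outside this disc. On a
disc of $\cB_n$ outside $B(\mu,\rho_{l-2})$ we also have $|\Psi|\le|\pfrak|^{-s}R_v^c$. So
\[ |P|_\lambda<R_v^c=|y_n^c|_\lambda\qquad\text{for all }\lambda\in T_n. \]
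It follows that $y_n^c+P$ and $y_n^c$ have equally many zeros in each disc of $\cB_n$.
They have the same leading term, as $\deg P<cQ^n$. Hence $u=(y_n^c+P)/y_n^c$ is neutral.
Finally, $\psi_B^s-u=P^-/y_n^c=O(X^{-N-1})$.
\end{proof}

\subsection{Proof of Theorem C}
Constants may depend on $F$, $\phi$, $\kappa$ and the choices in Section~\ref{sec:gen}, and
$N$ is large. Choose $k$ with $Q^{1/k}\kappa<1/(2r)$, and put
\[ \sigma=\frac14\Bigl(\frac1{2r}-Q^{1/k}\kappa\Bigr),\qquad
   \eta=\frac{\sigma}{2(k+2)Q\Gamma}. \]
Let $n$ be minimal with $D:=Q^n\ge\Gamma N/(\sigma\log N)$. Thus $D\asymp N/\log N$ and
$n\asymp\log N$. For $0\le l\le n$ let
\[ t_l=\Bigl\lceil\frac{\eta\log N}{(n-l+1)^2}\Bigr\rceil. \]
Then $t_0=1$ and $\sum_l(t_l-1)\le2\eta\log N$. For $v\in S$ and $1\le l\le n$, let
$s_{v,l}$ be the least power of $p$ allowed in Lemma~\ref{lem:frob}. We always have
$s_{v,l}\le pN$, and $s_{v,l}\ll NQ^{-l}$ if $v$ is infinite.

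Let $f$ be monic with $\mm(f)\le\kappa\log N$. Its \emph{type} consists of the following data:
\begin{enumerate}
\item[(a)] the numbers $\mm_v(f)$ for $v\notin S$;
\item[(b)] the integers $\lfloor a_f(U)/t_{l(U)}\rfloor$, for $v\in S$ and all cells $U$ at $v$;
\item[(c)] the integers $\lfloor\tilde\nu_f(B)/t_l\rfloor$, for $v\in S$, $1\le l\le n$ and
 $B\in\cB_l$, where $\tilde\nu_f(B)$ is the least non-negative residue of $\nu_f(B)$ modulo
 $s_{v,l}$.
\end{enumerate}
The theorem follows from the next two lemmas.

\begin{lem}
The number of types is $\exp(O(D))$.
\end{lem}

\begin{proof}
The data (a) form an effective divisor of $F$ of degree $O(\log N)$. This gives $N^{O(1)}$
possibilities.

For (b), consider a level $l\ge1$. By \eqref{eq:round}, its cells receive $O(Q^l\log N)$
roots. So we record at most $kQ^l$ non-negative integers with sum $O(Q^l(n-l+1)^2)$. The
logarithm of the number of choices is $O(Q^l\log(n-l+2))$, and the sum of this over $l$ is
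$O(D)$. At level $0$ only $O(\log\log N)$ cells can be occupied, each by $O(\log N)$ roots.
Their contribution is negligible.

For (c) at an infinite place, we have $s_{v,l}/t_l\ll Q^{n-l}(n-l+1)^2$. The logarithm of the
number of choices is therefore $\ll\sum_lQ^l(n-l+1)\ll D$. At a finite place it is
$\ll n(Q/q)^n\log N\ll D$, by Lemma~\ref{lem:discs}(4).
\end{proof}

\begin{lem}
There is $\delta>0$ such that the polynomials of any one type have at most
$\exp(O(N^{1-\delta}\log N))$ different $N$-segments.
\end{lem}

\begin{proof}
Fix a polynomial $f_0$ of the given type. For $v\in S$ define the weight
\[ \chi_v=\sum_U\bigl(a_{f_0}(U)+t_{l(U)}-1\bigr)\pi_U
        +\sum_{l=1}^n\sum_{B\in\cB_l}(t_l-1)\pi_B. \]
The first sum is finite because $t_0=1$. By \eqref{eq:psi}, \eqref{eq:cell} and \eqref{eq:round},
\begin{equation}\label{eq:mean}
\begin{split}
 \overline{\chi_v}&\le Q^{1/k}\mm_v(f_0)+(k+2)Q\gamma_v\sum_l(t_l-1)\\
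 &\le Q^{1/k}\mm_v(f_0)+\frac{\gamma_v}\Gamma\,\sigma\log N.
\end{split}
\end{equation}
Let $\xi_v$ be the function attached to $\chi_v$ by Proposition~\ref{prop:lead}, and put
$\Pi_v=\prod_B\psi_B^{\nu_{f_0}(B)}$.

Let $f$ have the same type as $f_0$. By (b), $a_f(U)\le a_{f_0}(U)+t_{l(U)}-1$. By (c), for
$B\in\cB_l$ we have $\nu_f(B)\equiv\nu_{f_0}(B)+e_B$ modulo $s_{v,l}$, with $|e_B|\le t_l-1$.
So \eqref{eq:factor} and Lemma~\ref{lem:frob} give
\[ f^*/\Pi_v=h_{f,v}+O(X^{-N-1}),\qquad h_{f,v}=u\,\Theta_f\prod_B\psi_B^{e_B}, \]
for some neutral $u$. The function $h_{f,v}$ lies in $\cH_n$. By \eqref{eq:psi} and
\eqref{eq:theta}, it satisfies $\log|h_{f,v}|_\lambda\le\chi_v(\lambda)$ for all $\lambda$.

Suppose that $f$ and $f'$ both have this type and that their segments first differ at the index
$M\le N$. Let $b\in F^\times$ be the difference of the $M$-th coefficients. Since
$\Pi_v=1+O(X^{-1})$, we have
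\[ h_{f,v}-h_{f',v}=bX^{-M}+O(X^{-M-1})\qquad\text{for every }v\in S. \]
Proposition~\ref{prop:lead}(1) yields $\log|b|_v\le\beta_v(M)$, where
\[ \beta_v(M)=\overline{\chi_v}-\frac n2\log|\pfrak|_v+\frac{\gamma_v}2
   +M\Bigl(\frac{\gamma_v}D-c_v\Bigr)+\xi_v(-M). \]
For $v\notin S$, (a) gives the same inequality with $\beta_v(M)=\mm_v(f_0)$. These bounds do not
depend on $f$ and $f'$. Summing them with the help of \eqref{eq:sums} and \eqref{eq:mean}, we obtain
\begin{align*}
 \sum_v\beta_v(M)&\le(Q^{1/k}\kappa+\sigma)\log N-\frac{\log D}{2r}+\frac\Gamma2
    +\frac{N\Gamma}D+\sum_{v\in S}\xi_v(-M)\\
 &\le-\sigma\log N+\sum_{v\in S}\xi_v(-M).
\end{align*}
In the last step we used $N\Gamma/D\le\sigma\log N$ and $\log D=\log N-O(\log\log N)$.

By the product formula, $\sum_v\beta_v(M)\ge0$. Hence $\xi_v(-M)\ge\sigma\log N/\#S$ for some
$v\in S$. Since $n\ll\log N$ and $D\le N$, Proposition~\ref{prop:lead}(2) shows that this holds
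for only $O(N^{1-\delta})$ indices $M\le N$, with some $\delta>0$. At every other index, the
coefficient is determined by the type and the preceding coefficients.

At an exceptional index we still have $\sum_v\beta_v(M)\ll\log N$. The possible differences $b$
thus lie in the Riemann--Roch space of a fixed divisor of degree $O(\log N)$, which has $N^{O(1)}$
elements. This proves the lemma, and with it Theorem C.
\end{proof}

\section{Points of bounded Mahler measure}\label{sec:cover}

A segment, together with a little more data, locates the roots of a polynomial away from the Julia
set with exponential precision. This gives the following covering.

\begin{prop}\label{prop:cover}
For $0<\kappa<1/(2r)$ there is $C_\kappa>0$ with the following property. Let $0<\gamma\le\gamma'$,
let $N$ be large in terms of $\kappa,\gamma,\gamma'$, and let $0<H\le\kappa\log N$. Then the set
\[ \{\beta\in Z(H)\mid\gamma\le g_w(\beta)\le\gamma'\} \]
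is covered by at most $\exp(C_\kappa N/\log N)$ discs of radius $\exp(-\gamma^2N/(3H))$.
\end{prop}

\begin{proof}
We work at the place $w$. Implied constants may depend on $\kappa,\gamma,\gamma'$. Fix $n\ge1$ with
$\gamma_wQ^{-n}\le\gamma/2$, and use \eqref{eq:factor} with this $n$ and with $k=1$. Let $s$ be the
least power of $p$ exceeding $N$. Sort the monic $f$ with $\mm(f)\le H$ into classes, according to
their $N$-segment and the residues of all $\nu_f(B)$ modulo $s$. The number of classes is at most
$N^{O(1)}$ times the bound of Theorem C.

Choose $f_0$ in each class. It has at most $H/\gamma$ roots with $g_w\ge\gamma$. We take the discs
of the stated radius about these roots. For large $N$ their total number is as claimed, where
$C_\kappa$ is the constant of Theorem C plus one.

Let $\beta$ belong to the set in question. Let $f$ be its minimal polynomial and $f_0$ the
representative of its class. By \eqref{eq:factor} there is a neutral $u$ with
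\[ h:=u\Theta_f-\Theta_{f_0}=O(X^{-N-1}). \]
The functions $\pi_U$ are non-negative, so $\pi_U\le Q^n\overline{\pi_U}$. Hence \eqref{eq:round}
and \eqref{eq:theta} give $\log|h|_\lambda\le Q^{n+1}H$. Apply Lemma~\ref{lem:max} to $hy_n^c$,
with $c=\lfloor N/Q^n\rfloor$, at the point $\beta\notin\cK_n$. We have $\Theta_f(\beta)=0$, and
$\log|y_n(\beta)|-\log R_w\ge Q^n\gamma/2$ by \eqref{eq:green}. Therefore
\[ \log|\Theta_{f_0}(\beta)|\le-\gamma N/2+O(\log N). \]

The product $\Theta_{f_0}(\beta)$ has $O(\log N)$ factors, and their denominators are bounded above.
Discarding the factors whose numerator exceeds $\rho_n$, we get
\[ \sum_{\substack{f_0(\alpha)=0\\ |\alpha-\beta|\le\rho_n}}\log|\alpha-\beta|
   \le-\gamma N/2+O(\log N)\le-\gamma N/3. \]
In particular the sum is not empty. Each $\alpha$ in it satisfies $g_w(\alpha-\beta)\le\gamma/2$,
and hence $g_w(\alpha)=g_w(\beta)\ge\gamma$. So there are at most $H/\gamma$ terms, and one of them
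is at most $-\gamma^2N/(3H)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Every $\alpha\in Z(H)$ satisfies $g_w(\alpha)\le H$, so we may assume $\gamma\le H$. Apply
Proposition~\ref{prop:cover} with $\kappa=1/(4r)$, $\gamma'=H$ and
$N=\lceil3H\gamma^{-2}\log(1/\varepsilon)\rceil$. This gives the stated covering.

Finitely many closed discs that cover a set also cover its closure. Thus the closure of
$Z(H)\cap\{g_w\ge\gamma\}$ has upper box dimension zero. As $g_w$ is continuous, the part of the
closure of $Z(H)$ outside $J_w$ is the union of these closures for $\gamma=1,\frac12,\frac13,\dots$
\end{proof}

Call an algebraic point $\alpha\in\CC_w\setminus J_w$ a \emph{Salem point} if the roots of its
minimal polynomial have local height zero at every place, except for the $F_w$-conjugates of
$\alpha$ at $w$. This includes the analogues of the Pisot numbers.

\begin{cor}\label{cor:salem}
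Let $E\subset\CC_w$ be a finite extension of $F_w$. The closure in $E\setminus J_w$ of the set of
Salem points in $E$ has Hausdorff dimension zero. In particular, it has Haar measure zero and empty
interior.
\end{cor}

\begin{proof}
A Salem point $\alpha\in E$ satisfies $\mm(\alpha)\le[E:F_w]\,g_w(\alpha)$. So on each open set
$\{g_w<j\}$ the Salem points have bounded Mahler measure, and Theorem A applies.
\end{proof}

\begin{rem}\label{rem:examples}
\begin{enumerate}
\item The sets in Theorem A are not discrete in general. Let $\alpha\notin J_w$ be algebraic with
minimal polynomial $f$. The polynomials $fy_n+1$, made monic, have bounded Mahler measure, by
\eqref{eq:I} below. They do not vanish at $\alpha$, and they have roots converging to $\alpha$,
because $|y_n|_w$ tends to infinity uniformly near $\alpha$.
\item Theorem A is false for the Weil height on $\overline K$. Let $\beta\in K_\infty$ with
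$|\beta|>1$. Put $x_0=1$ and $x_i=\beta x_{i-1}-a_i$, where $a_i\in A$ is chosen so that $|x_i|<1$.
Then $|a_1|=|\beta|$, and $|a_i|<|\beta|$ for $i>1$. The polynomial
$X^n-\sum_{i\le n}a_iX^{n-i}$ has ordinary logarithmic Mahler measure $\log|\beta|$. It takes the
value $x_n$ at $\beta$, and all its roots but one lie in the open unit disc. The remaining root is
therefore within $|\beta|^{1-n}$ of $\beta$.
\end{enumerate}
\end{rem}

\section{The cost of algebraic approximation}\label{sec:approx}

For the upper bound in Theorem B we construct many polynomials of Mahler measure about
$\frac1{2r}\log D$ and degree less than $D$. This needs a bound for the ramification in the torsion
tower. Bounds of this kind are due to Gardeyn \cite{Gardeyn}; we include the short argument.

\begin{lem}\label{lem:disc}
For $v\in S$, let $\Lambda_{v,n}$ be the maximal order of the \'etale algebra $F_v[X]/(y_n)$. Then
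$\log|\disc\Lambda_{v,n}|_v\ge-CQ^n$, with $C$ independent of $n$.
\end{lem}

\begin{proof}
It suffices to bound the valuation of the different of $F_v(T_n)/F_v$ independently of $n$. If $v$ is
infinite, all $T_n$ lie in the finite extension generated by the periods (see
\cite[Remark~4.3]{MP}).

Let $v$ be finite. We use Tate uniformization \cite[\S7]{Drinfeld}. Over a finite separable extension
of $F_v$, the module $\phi$ is the analytic quotient of a Drinfeld module $\phi'$ with good reduction
by a lattice with rational generators $\ell_1,\dots,\ell_j$, where $j\ge0$. Let $L$ be the completed
maximal unramified extension of that field, with normalized valuation $v_L$. As $\pfrak$ is a unit
at $v$, the non-zero points of $\phi'[\pfrak^n]$ are units of $L$. The field $L(T_n)$ lies in the
field generated by the solutions of the equations $\phi'_{\pfrak^n}(x)=\ell_i$.

For each subgroup of index $p$ in $\phi'[\pfrak^n]$ we can write $\phi'_{\pfrak^n}=c(P^p-P)$, where
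$P$ is additive with that kernel and $c$ is a unit. So the field above is a compositum of
Artin--Schreier extensions $Y^p-Y=\ell_i/c$. Its upper ramification breaks are therefore at most
$b=\max(0,-v_L(\ell_1),\dots,-v_L(\ell_j))$. By the conductor--discriminant formula, its different
has valuation at most $b+1$.
\end{proof}

For $0\ne P\in F[X]$ with leading coefficient $b$, put
\[ I_v(P)=\log|b|_v+\sum_{P(\alpha)=0}\bigl(g_v(\alpha)-c_v\bigr). \]
For $v\notin S$ this is the logarithm of the largest absolute value of a coefficient. For $v\in S$,
Lemma~\ref{lem:discs}(2) shows that the mean of $\log|X-\alpha|_\lambda$ over $T_n$ is
$\max(g_v(\alpha),\gamma_vQ^{-n})-c_v$. Together with \eqref{eq:sums}, this gives
\begin{equation}\label{eq:I}
 \mm(P/b)=\sum_vI_v(P),\qquad I_v(P)\le\max_{\lambda\in T_n}\log|P|_\lambda\quad(v\in S).
\end{equation}

\begin{prop}\label{prop:upper}
Let $E$ be as in Theorem B and $\beta\in E\setminus J_w$. There are $C,c>0$ such that for all large
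$D=Q^n$ there is an algebraic $\alpha\in\CC_w$ with
\[ \mm(\alpha)\le\frac{\log D}{2r}+C,\qquad|\alpha-\beta|_w\le\exp(-cD/\log D). \]
\end{prop}

\begin{proof}
We will choose large constants $C_1$ and then $C_2$. Implied constants may depend on $\beta$ and $E$,
but not on $C_1$, $C_2$ or $n$. Take $\varpi\in F_w$ with
$\log|\varpi|_w=\frac1{2r}\log D+C_2+O(1)$. Identify $\Lambda_{v,n}$ with the lattice of polynomials
over $F_v$ of degree less than $D$ that are bounded by $1$ on $T_n$. Let $\mathcal V$ be the group of
all $P\in F[X]$ of degree less than $D$ which are integral outside $S$, lie in $\Lambda_{v,n}$ for
$v\in S\setminus\{w\}$, and lie in $\varpi\Lambda_{w,n}$.

Relative to the lattice spanned by the monomials, $\Lambda_{v,n}$ has Haar volume
$|\disc\Lambda_{v,n}/\disc z_n|_v^{m/2}$. By \eqref{eq:sums},
$\sum_{v\in S}\log|\disc z_n|_v=\frac1rD\log D$. The Riemann--Roch inequality for vector bundles of
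rank $D$ and Lemma~\ref{lem:disc} now give
\[ \log\#\mathcal V\ge mD\Bigl(\log|\varpi|_w-\frac{\log D}{2r}-O(1)\Bigr)
   \ge mD\bigl(C_2-O(1)\bigr). \]

Lagrange interpolation reads
\[ P=\sum_{\mu\in T_n}P(\mu)\frac{y_n}{\pfrak^n(X-\mu)}. \]
By Lemma~\ref{lem:discs}(3), each of these fractions has $|\cdot|_\lambda\le R_v/\rho_*$. So for
$0\ne P\in\mathcal V$, \eqref{eq:I} gives
\[ \sum_{v\ne w}I_v(P)\le O(1),\qquad I_w(P)\le\log|\varpi|_w+O(1). \]
Hence $P$, made monic, has Mahler measure at most $H:=\frac1{2r}\log D+C_2+O(1)$. As this measure is
non-negative, we also get $I_w(P)\ge-O(1)$.

The interpolation formula further shows that $\log|P(\beta)|_w\le O(D)$ for large $n$. Since $E$ is
locally compact, the values $P(\beta)$ lie in $\exp(O(C_1D))$ discs of radius $e^{-C_1D}$. If $C_2$ is
large in terms of $C_1$, two of them lie in the same disc. Their difference gives
$0\ne P\in\mathcal V$ with
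\[ -C_1D\ge\log|P(\beta)|_w
   =I_w(P)+\sum_{P(\alpha)=0}\bigl(\log|\beta-\alpha|_w-g_w(\alpha)+c_w\bigr). \]

Fix a disc $B$ about $\beta$ on which $g_w$ is constant. The terms with $\alpha\notin B$ are bounded
below; they vanish when $|\alpha|_w>\max(|\beta|_w,R_w)$. For $C_1$ large it follows that
$\sum_{\alpha\in B}\log|\beta-\alpha|_w\le-D$. This sum has at most $H/g_w(\beta)$ terms, so one root
has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $L=\log(1/\varepsilon)$. Proposition~\ref{prop:upper}, with a suitable $D\asymp L\log L$, gives
$\mm(\beta,\varepsilon)\le\frac1{2r}\log L+O(\log\log L)$. This is the upper bound.

For the lower bounds, let $0<\kappa\le\kappa_0<1/(2r)$ and $0<\gamma\le\gamma'$, and assume that
\begin{equation}\label{eq:BC}
 \gamma^2\ge6\kappa C_{\kappa_0}.
\end{equation}
Put $\varepsilon_N=\exp(-\gamma^2N/(3\kappa\log N))$. Let $Y_N$ be the set of points of $E$ within
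distance $\varepsilon_N$ of some $\alpha\in Z(\kappa\log N)$ with $\gamma\le g_w(\alpha)\le\gamma'$.
A disc of radius $\varepsilon_N$ meets $E$ in a set of measure at most $\varepsilon_N$, if the unit
disc of $E$ has measure one. By Proposition~\ref{prop:cover} and \eqref{eq:BC}, the measure of $Y_N$
is at most $\exp(-C_{\kappa_0}N/\log N)$ for large $N$.

By the Borel--Cantelli lemma, almost every $\beta\in E$ lies in only finitely many $Y_N$. Suppose that
such a $\beta$ satisfies $\gamma\le g_w(\beta)\le\gamma'$. As $g_w$ is constant near $\beta$, we get
$\mm(\beta,\varepsilon_N)\ge\kappa\log N$ for all large $N$. Now $\mm(\beta,\varepsilon)$ is monotone
in $\varepsilon$, and $\log\log(1/\varepsilon_N)\sim\log N$. Letting $\gamma'\to\infty$, we find that
the lower limit in Theorem B is at least $\kappa$ for almost all $\beta\in E$ with
$g_w(\beta)\ge\gamma$.

For any given $\gamma>0$, condition \eqref{eq:BC} holds with $\kappa_0=1/(4r)$ and $\kappa$ small.
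This proves that the lower limit is positive almost everywhere. For any given
$\kappa=\kappa_0<1/(2r)$, it holds when $\gamma$ is large. This proves the last assertion.
\end{proof}

\section{Remaining questions}\label{sec:questions}

The analogue of Boyd's conjecture would say that every limit of points of $Z(H)$ outside $J_w$ is
algebraic. Theorem A shows that these limits form a set of dimension zero, but it does not show that
they are countable.

Denis's conjecture asks that $Z(H)$ consist of torsion points when $H$ is small. A sequence of
counterexamples could spread its height over more and more conjugates that approach the Julia sets.
Our coverings do not exclude this.

Finally, we expect the limit in Theorem B to equal $1/(2r)$ for almost all $\beta\in E\setminus J_w$.
The loss in our argument occurs at the end of the proof of Proposition~\ref{prop:cover}, where we
have to allow up to $H/\gamma$ conjugates to cluster at one point.

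\end{document}
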